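\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{\parindent}%
 {-\baselineskip}{-0.5em}{\normalfont\normalsize\bfseries}}
\renewcommand{\subsubsection}{\@startsection{subsubsection}{3}{\parindent}%
 {-0.3\baselineskip}{-0.1em}{\normalfont\normalsize\bfseries}}
\makeatother
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\BesselI}{\mathrm{I}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Halmos}{\mbox{}\hfill\rule{2mm}{2mm}}

\title{A simple proof of Kanter's\\ concentration bound by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive Kanter's (1976) sharp Bessel function concentration bound
from a first order differential equation and the inequality
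$a^2(b^2-s^2)>b^2(a^2-s^2)$ for $0<s<a<b$. This simplifies the proof of
Mattner \& Roos (2007): no reduction to extremal parameters,
no distinction of cases, and no counting of sign changes is needed.
\end{abstract}

\section{Introduction}

The aim of this note is to prove, by a few lines of calculus, the
inequality on which Kanter's (1976) concentration bound for sums of
independent symmetric random vectors rests.

Let $p_1,\ldots,p_n\in[0,1]$, let $Y_1,\ldots,Y_n$ be independent with
\[
 \P(Y_j=1)\,=\,\P(Y_j=-1)\,=\,\frac{p_j}2,\qquad \P(Y_j=0)\,=\,1-p_j,
\]
and put $S:=\sum_{j=1}^nY_j$ and $\lambda:=\sum_{j=1}^np_j$.
In terms of the modified Bessel functions
\begin{equation}\label{Bessel}
 \BesselI_k(\lambda)\,=\,\frac1\pi\int_0^\pi
   \e^{\lambda\cos\vartheta}\cos(k\vartheta)\dd\vartheta \qquad(k\in\Z)
\end{equation}
we define
$G(\lambda):=\e^{-\lambda}\big(\BesselI_0(\lambda)+\BesselI_1(\lambda)\big)$.

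\subsection{Theorem (Kanter's Lemma 4.3).}\label{Main}
{\sl If $\lambda>0$, then}
\begin{equation}\label{main inequality}
 \P\big(S\in\{k,k+1\}\big)\,<\,G(\lambda)\qquad(k\in\Z).
\end{equation}

\subsection{Corollary (Kanter's Theorem 4.1, symmetric case).}\label{Vectors}
{\sl Let $X_1,\ldots,X_n$ be independent random vectors in a
finite-dimensional real seminormed space $(E,\|\cdot\|)$, each $X_j$
having the same law as $-X_j$. Let $t>0$ and $p_j:=\P(\|X_j\|\ge t)$.
If $\lambda=\sum_{j=1}^np_j>0$, then}
\[
 \sup_{x\in E}\,\P\Big(\Big\|\sum_{j=1}^nX_j-x\Big\|<t\Big)\,<\,G(\lambda).
\]

Neither bound can be replaced by a smaller function of $\lambda$,
see Remark~\ref{Sharpness}.

Theorem~\ref{Main} is the main result of Mattner \& Roos
(2007, Theorems 1.2 and 2.1), whose proof is the simplest complete one
known to us. They use a theorem of Hoeffding (1956) and a convexity
argument to pass to a two-parameter family of integrals. These are
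compared with $G$ by showing that two densities cross exactly once,
which takes several cases and two power series arguments.
Kanter's own proof is longer, and Baricz \& Pog\'any (2014) found a gap
in it. The majorization argument of Marshall \& Olkin (1979, p.~378)
works if all $p_j\le1/2$ but, as Mattner \& Roos showed, not in general.
Under the same restriction, Cominetti, Soto \& Vaisman (2014) give a
separate proof of the weaker bound $\sqrt{2/(\pi\lambda)}$.
For an application of Theorem~\ref{Main} to the Kolmogorov--Rogozin
inequality, see Ju\v{s}kevi\v{c}ius (2022).

Our starting point, formulas \eqref{reduction} and \eqref{Fourier} in
Section~\ref{Polynomials}, is that of Mattner \& Roos. We then use the
differential equation \eqref{ODE}, which is the generating function form
of the basic identity of the Stein--Chen method, see Chen (1975) and
Barbour {\it et al.} (1992, Chapter~1). Working with such equations for
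transforms is familiar from Tikhomirov (1980). What appears to be new is
that the kernel to which this leads is larger at each $y\in\,]0,1[$ than
at $-y$, and that nothing more is needed.

The whole proof of Theorem~\ref{Main} consists of \eqref{reduction},
\eqref{Fourier}, and Subsections~\ref{Reflection} and \ref{Main proof}.
It relies on none of the results just cited. For completeness, the known
passage to Corollary~\ref{Vectors} is recalled in \ref{Vector proof}.

\section{Three point convolutions and generating polynomials}
\label{Polynomials}

Let $\N_0:=\{0,1,2,\ldots\}$, and let $N$ be the number of indices $j$
with $Y_j\ne0$. Given $N=m$, the variable $S$ is distributed as a sum of
$m$ independent fair signs, and so equals $2i-m$ with probability
$\binom mi2^{-m}$. Only one of $k$ and $k+1$ has the parity of $m$.
Hence the conditional probability of $S\in\{k,k+1\}$ is at most
\[
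 \psi(m)\,:=\,\binom m{\lceil m/2\rceil}2^{-m},
\]
with equality for $k=0$. Thus
\begin{equation}\label{reduction}
 \P\big(S\in\{k,k+1\}\big)\,\le\,\E\psi(N)\,=\,\P\big(S\in\{0,1\}\big)
 \qquad(k\in\Z).
\end{equation}

We shall work with the polynomials
\[
 f(x):=\prod_{i=1}^n(1-p_i+p_ix),\qquad
 f_j(x):=\prod_{i\ne j}(1-p_i+p_ix),\qquad
 r:=\sum_{j=1}^np_j^2f_j,
\]
all of which have nonnegative coefficients. The characteristic function
of $S$ is $\vartheta\mapsto f(\cos\vartheta)$, so that
$\P(S=k)=\frac1\pi\int_0^\pi f(\cos\vartheta)\cos(k\vartheta)\dd\vartheta$.
Using this and \eqref{Bessel} for $k=0$ and $k=1$, and substituting
$x=\cos\vartheta$, we obtain
\begin{equation}\label{Fourier}
 G(\lambda)-\P\big(S\in\{0,1\}\big)\,=\,\frac1\pi\int_{-1}^1
 \big(\e^{\lambda(x-1)}-f(x)\big)\sqrt{\frac{1+x}{1-x}}\dd x.
\end{equation}
The sign of this integral becomes visible when it is rewritten by means
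of the kernel
\begin{equation}\label{Def h}
 h(y)\,:=\,\frac1\pi\int_0^{1+y}\e^{-\lambda s}\,(1-y)
   \sqrt{\frac{1+y-s}{1-y+s}}\dd s\qquad(y\in\,]{-1},1[).
\end{equation}
Note that $h$ is bounded, since its integrand is at most $\sqrt{1-y^2}$.
In view of \eqref{reduction}, the following result implies
Theorem~\ref{Main}.

\subsection{Theorem (Theorem \ref{Main} with remainder).}\label{Remainder}
{\sl If $\lambda>0$, then}
\begin{equation}\label{remainder formula}
 G(\lambda)-\P\big(S\in\{0,1\}\big)\,=\,\int_{-1}^1r(y)h(y)\dd y\,>\,0.
\end{equation}

\subsection{Remarks.} These are not used in Section~\ref{Proofs}.

\subsubsection{}\label{Sharpness}
Fix $\lambda>0$, take $p_1=\ldots=p_n=\lambda/n$, and let
$n\rightarrow\infty$. Then $|f(x)|\le1$ and
$f(x)\rightarrow\e^{\lambda(x-1)}$ on $[-1,1]$, so \eqref{Fourier} tends
to $0$. This gives the known sharpness of Theorem~\ref{Main} and, with
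$E=\R$, $X_j=Y_j$, $t=1$ and $x=1/2$, that of Corollary~\ref{Vectors}.

\subsubsection{}
If all $p_j\le1/2$, then $0\le1-p_j+p_jx\le\e^{p_j(x-1)}$ on $[-1,1]$,
and the integrand in \eqref{Fourier} is nonnegative. For $p_1=p_2=1$ and
$n=2$, however, it is negative near $-1$. Nor does the convex ordering
between $N$ and a Poisson variable apply directly, since
$\psi(1)-2\psi(2)+\psi(3)=-1/8$. In \eqref{remainder formula}, too, the
integrand may be negative at a point $-y<0$, but it is then outweighed
by its value at $y$.

\subsubsection{}
Let, more generally, $N$ be any bounded $\N_0$-valued random variable with
mean $\lambda>0$, let $S$ be a sum of $N$ fair signs independent of each
other and of $N$, and put $f(x):=\E x^N$. Then \eqref{reduction} and
\eqref{Fourier} still hold, and
$r(y):=\big(f'(y)-\lambda f(y)\big)/(1-y)$ is a nonzero polynomial whose
$m$th coefficient is
\[
 \E\big(N\,\mathbf{1}_{\{N\le m+1\}}\big)-\lambda\,\P(N\le m).
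\]
So the proof below yields \eqref{main inequality} whenever these numbers
are nonnegative, that is, whenever the size-biased version of $N$ is
stochastically smaller than $N+1$. For this negative dependence condition
and its relation to convex orderings, see Daly {\it et al.} (2012) and
Daly (2016).

\section{Proofs}\label{Proofs}

\subsection{A reflection inequality.}\label{Reflection}
{\sl For $y\in\,]0,1[$, we have $h(y)>h(-y)>0$.}

\medskip
{\bf Proof.} With $a:=1-y$ and $b:=1+y$, we have $0<a<b$ and
\[
 h(y)=\frac1\pi\int_0^b\e^{-\lambda s}\,a\sqrt{\frac{b-s}{a+s}}\dd s,
 \qquad
 h(-y)=\frac1\pi\int_0^a\e^{-\lambda s}\,b\sqrt{\frac{a-s}{b+s}}\dd s.
\]
Both integrands are positive, and the first integral has the longer range.
On $]0,a[$ it also has the larger integrand: after squaring and clearing
denominators, this claim reads $a^2(b^2-s^2)>b^2(a^2-s^2)$, that is,
$b^2s^2>a^2s^2$.\Halmos

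\subsection{Proof of Theorem \ref{Remainder}.}\label{Main proof}
Since $f'=\sum_{j=1}^np_jf_j$ and $f_j(y)-f(y)=p_j(1-y)f_j(y)$, we have
\begin{equation}\label{ODE}
 f'(y)-\lambda f(y)\,=\,\sum_{j=1}^np_j\big(f_j(y)-f(y)\big)\,=\,(1-y)\,r(y).
\end{equation}
Integrating the derivative of $y\mapsto\e^{-\lambda(y-x)}f(y)$ over
$[x,1]$, and using $f(1)=1$, we therefore get
\[
 \e^{\lambda(x-1)}-f(x)\,=\,\int_x^1\e^{-\lambda(y-x)}(1-y)\,r(y)\dd y.
\]
We insert this into \eqref{Fourier} and change the order of integration,
as we may since the integrand is bounded in modulus by a constant times
$(1-x)^{-1/2}$. This gives
\[
 G(\lambda)-\P\big(S\in\{0,1\}\big)
 \,=\,\int_{-1}^1r(y)\bigg(\frac1\pi\int_{-1}^y\e^{-\lambda(y-x)}(1-y)
    \sqrt{\frac{1+x}{1-x}}\dd x\bigg)\dd y.
\]
The substitution $x=y-s$ shows that the expression in the large
parentheses is $h(y)$, which proves the identity in
\eqref{remainder formula}. By \ref{Reflection},
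\[
 \int_{-1}^1y^mh(y)\dd y\,=\,\int_0^1y^m\big(h(y)+(-1)^mh(-y)\big)\dd y\,>\,0
 \qquad(m\in\N_0).
\]
The coefficients of $r$ are nonnegative, and they do not all vanish, since
$r(1)=\sum_{j=1}^np_j^2>0$. Hence $\int_{-1}^1r(y)h(y)\dd y>0$.
This proves Theorem~\ref{Remainder} and, by \eqref{reduction},
Theorem~\ref{Main}.\Halmos

\subsection{Proof of Corollary \ref{Vectors}.}\label{Vector proof}
Nothing in this subsection is new: we derive Kanter's Lemma 4.2 from
Kleitman's (1970) Littlewood--Offord inequality. The latter states that,
for independent fair signs $\varepsilon_1,\varepsilon_2,\ldots$ and
$a_1,\ldots,a_m\in E$ with all $\|a_i\|\ge t$,
\begin{equation}\label{Kleitman}
 \P\Big(\Big\|\sum_{i=1}^m\varepsilon_ia_i-x\Big\|<t\Big)\,\le\,\psi(m)
 \qquad(x\in E).
\end{equation}

Kleitman's argument runs as follows. Call a set of sign vectors sparse if
the corresponding signed sums have mutual distances at least $2t$.
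By the Hahn--Banach theorem, there is a linear form $\ell$ with
$|\ell|\le\|\cdot\|$ and $\ell(a_m)=\|a_m\|$. If
$C\subseteq\{-1,1\}^{m-1}$ is sparse and $c\in C$ maximizes
$\ell(\sum_{i<m}c_ia_i)$ over $C$, then
\[
 \big(C\times\{-1\}\big)\cup\{(c,1)\}\qquad\text{and}\qquad
 \big(C\setminus\{c\}\big)\times\{1\}
\]
are sparse, have sizes $|C|+1$ and $|C|-1$, and partition
$C\times\{-1,1\}$. Starting from $m=0$ and discarding empty sets, we thus
split $\{-1,1\}^m$ into sparse classes whose number depends only on $m$.
In the case $E=\R$ and $a_1=\ldots=a_m=t=1$, a class of size $d$ yields,
by induction, the sums $1-d,3-d,\ldots,d-1$, exactly one of which lies in
$\{0,1\}$. So there are always $2^m\psi(m)$ classes. Each contributes at
most one sign vector to the event in \eqref{Kleitman}, which proves that
inequality.

Now take the $\varepsilon_j$ independent of $(X_1,\ldots,X_n)$. By
symmetry, $\sum_jX_j$ has the law of $\sum_j\varepsilon_jX_j$. Condition on
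all the $X_j$, and on those $\varepsilon_j$ for which $\|X_j\|<t$, and apply
\eqref{Kleitman} to the remaining signs. Their number has the law of $N$.
Hence, by \eqref{reduction} and Theorem~\ref{Main},
\[
 \sup_{x\in E}\,\P\Big(\Big\|\sum_{j=1}^nX_j-x\Big\|<t\Big)
 \,\le\,\E\psi(N)\,=\,\P\big(S\in\{0,1\}\big)\,<\,G(\lambda),
\]
as claimed.\Halmos

\section*{References}
{\footnotesize
\begin{description}

\item[\sc Barbour, A.D., Holst, L. \& Janson, S. (1992).]
{\it Poisson Approximation.} Clarendon Press, Oxford.

\item[\sc Baricz, \'A. \& Pog\'any, T.K. (2014).]
On a sum of modified Bessel functions.
{\it Mediterr.\ J.\ Math.} {\bf 11}, 349--360. arXiv:1301.5429.

\item[\sc Chen, L.H.Y. (1975).]
Poisson approximation for dependent trials.
{\it Ann.\ Probab.} {\bf 3}, 534--545.

\item[\sc Cominetti, R., Soto, J.A. \& Vaisman, J. (2014).]
On the rate of convergence of Krasnosel'ski\u{\i}--Mann iterations and
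their connection with sums of Bernoullis.
{\it Israel J.\ Math.} {\bf 199}, 757--772. arXiv:1206.4195.

\item[\sc Daly, F. (2016).]
Negative dependence and stochastic orderings.
{\it ESAIM Probab.\ Stat.} {\bf 20}, 45--65. arXiv:1504.06493.

\item[\sc Daly, F., Lef\`evre, C. \& Utev, S. (2012).]
Stein's method and stochastic orderings.
{\it Adv.\ Appl.\ Probab.} {\bf 44}, 343--372. arXiv:0912.1448.

\item[\sc Hoeffding, W. (1956).]
On the distribution of the number of successes in independent trials.
{\it Ann.\ Math.\ Statist.} {\bf 27}, 713--721.

\item[\sc Ju\v{s}kevi\v{c}ius, T. (2022).]
The sharp form of the Kolmogorov--Rogozin inequality and a conjecture of
Leader--Radcliffe. arXiv:2201.09861.

\item[\sc Kanter, M. (1976).]
Probability inequalities for convex sets and multidimensional
concentration functions. {\it J.\ Multivariate Anal.} {\bf 6}, 222--236.

\item[\sc Kleitman, D.J. (1970).]
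On a lemma of Littlewood and Offord on the distributions of linear
combinations of vectors. {\it Adv.\ Math.} {\bf 5}, 155--157.

\item[\sc Marshall, A.W. \& Olkin, I. (1979).]
{\it Inequalities: Theory of Majorization and Its Applications.}
Academic Press, New York.

\item[\sc Mattner, L. \& Roos, B. (2007).]
A shorter proof of Kanter's Bessel function concentration bound.
{\it Probab.\ Theory Related Fields} {\bf 139}, 191--205.
arXiv:math/0603522.

\item[\sc Tikhomirov, A.N. (1980).]
On the convergence rate in the central limit theorem for weakly dependent
random variables. {\it Theory Probab.\ Appl.} {\bf 25}, 790--809.

\end{description}
}
\end{document}
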